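\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\OP}{\mathbb OP}\newcommand{\HP}{\mathbb HP}\newcommand{\CP}{\mathbb CP}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\String}{\mathrm{String}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\bDiff}{\widetilde{\mathrm{Diff}}}\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Ahat}{\widehat A}\newcommand{\half}{[\tfrac12]}
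\newcommand{\cR}{\mathcal R}\newcommand{\cC}{\mathcal C}\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Wit}{Wit}\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\sig}{sig}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}

\title{Fibrewise positive scalar curvature over spheres\\ and the Witten genus of Cayley plane bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a bundle over a sphere which contains a trivial disc bundle, and whose fibre is a simply connected Spin manifold of dimension at least $12$ with positive scalar curvature. We prove that some multiple of it has fibrewise positive scalar curvature if and only if its total space has vanishing $\Ahat$-genus. We also prove that Cayley plane bundles with fibrewise positive scalar curvature generate the kernel of the Dirac index in String bordism at a prime $p$ if and only if $p\ne2,3,7$.
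\end{abstract}

\tableofcontents

\section{Introduction}

We show that, for a large class of bundles over spheres, the $\Ahat$-genus is the only rational obstruction to fibrewise positive scalar curvature (psc). In a stable range it is the only obstruction away from $2$. As an application we determine, up to powers of $2$ and $3$, the Witten genera of $24$-dimensional fibrewise psc Cayley plane bundles.

\subsection*{Bundles as representatives in bordism}

Stolz and Kreck--Stolz \cite{St92,KS93} represented the kernel of the Dirac index in Spin bordism by $\HP^2$-bundles. In String bordism, the kernel of the Witten genus is generated by $\OP^2$-bundles with structure group $F_4$. This is due to Jung and Dessai rationally \cite{Des09}, and to McTague \cite{McT14} over $\Z[1/6]$.

Let $\alpha:\Omega_*^{\String}\to KO_*$ be the Dirac index. Let $\cJ\subset\Omega_*^{\String}$ be the ideal generated by String total spaces of smooth $\OP^2$-bundles with fibrewise psc metrics. Shrinking the fibres shows that $\cJ\subset\ker\alpha$. Li \cite{Li26} recently constructed such a bundle over $S^8$ whose Witten genus is an undetermined nonzero multiple of the discriminant $\Delta$, and deduced that $\cJ\otimes\Q=\ker\alpha\otimes\Q$. McTague's theorem suggests that this equality should hold over $\Z[1/6]$. We shall see that it does not.

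Li's result is an instance of a general question. Let $\Diff(M,D)$ be the group of diffeomorphisms of $M$ that fix a disc $D$ of codimension zero pointwise. For $\xi\in\pi_kB\Diff(M,D)$, the obstruction to a fibrewise psc metric on the associated bundle $E_\xi\to S^k$ is the image of $\xi$ under the orbit map
\begin{equation}\label{eq:orbit}
\pi_kB\Diff(M,D)=\pi_{k-1}\Diff(M,D)\longrightarrow\pi_{k-1}(\cR^+(M),g).
\end{equation}
Many classes with nonzero image have been detected by $\Ahat(E_\xi)$ \cite{HSS14,BERW17,KKRW21,Fre25,MS26}. Less is known about the kernel. For $M$ simply connected of dimension at least $6$, Ebert and Randal-Williams \cite[Theorems E and F]{ERW22} showed that \eqref{eq:orbit} factors through a Madsen--Tillmann spectrum, and that its image is finite if the rational Pontryagin classes of $M$ vanish. Frenck \cite{Fre22} treated the case $k=1$.

\subsection*{Main results}

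\begin{main}\label{thm:A}
Let $M$ be a closed simply connected Spin manifold of dimension $d\ge12$ with a psc metric $g$. Let $k\ge2$ and $\xi\in\pi_kB\Diff(M,D)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Ahat(E_\xi)=0$.
\item[(ii)] For some $r\ge1$, the bundle $E_{r\xi}\to S^k$ has a smooth fibrewise psc metric which equals $g$ on the base fibre.
\end{enumerate}
If $k\le d-7$, then $r$ can be taken to be a power of $2$.
\end{main}

Thus the image of \eqref{eq:orbit} has rank at most one in every degree, and is rationally detected by the index. For the Cayley plane we obtain the following. Here $E_4,E_6$ are the normalized Eisenstein series.

\begin{main}\label{thm:B}
\begin{enumerate}
\item[(i)] If a closed $24$-dimensional String manifold $E$ is the total space of a smooth $\OP^2$-bundle, then
\[
\Wit(E)\equiv\Ahat(E)\,E_4^3\pmod 7 .
\]
\item[(ii)] There is a smooth $\OP^2$-bundle $E_+\to S^8$, with a fibrewise psc metric in the path component of the standard metric, such that
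\[
\Wit(E_+)=2^i3^j\cdot7\,\Delta\qquad\text{for some }i,j\ge0.
\]
\end{enumerate}
\end{main}

\begin{corollary}\label{cor:kernel}
For a prime $p$, we have $\cJ_{(p)}=(\ker\alpha)_{(p)}$ if and only if $p\notin\{2,3,7\}$. The group $(\ker\alpha/\cJ)[1/6]$ is annihilated by $7$, and in dimension $24$ it is $\Z/7$.
\end{corollary}

\begin{proof}
Invert $6$. By \cite{McT14}, the Witten genus maps onto $\Z[1/6][E_4,E_6]$, and its kernel lies in $\cJ$. It therefore identifies $\ker\alpha/\cJ$ with the quotient of the ideal $(\Delta)$ by $\Wit(\cJ)$. Theorem~\ref{thm:B}(ii) gives $(7\Delta)\subset\Wit(\cJ)$, and Theorem~\ref{thm:B}(i) shows that this is an equality in dimension $24$. At $p=2,3$, the group $\Omega_3^{\String}=\Z/24$ lies in $\ker\alpha$, whereas $\cJ$ vanishes below dimension $16$.
\end{proof}

The equivalence in Theorem~\ref{thm:A} also holds for $d=6,7$. For $8\le d\le11$ we prove (ii) only when the elliptic genus of $E_\xi$ vanishes; see Remark~\ref{rem:low}. We do not decide whether one can take $r=1$, or drop the fixed disc. We also do not compute the quotient in Corollary~\ref{cor:kernel} above dimension $24$.

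\subsection*{Outline of the proofs}

Section~\ref{sec:cayley} concerns smooth topology. The congruence comes from the multiplicativity of the signature. The examples are first built as block bundles, by the surgery method of \cite{HSS14,KKRW21,Fre25}; at the prime $5$ we have to leave the class of fibre homotopy trivial bundles. To make them smooth we prove an unblocking result over $\Z[1/6]$, in a degree beyond the concordance stable range.

Section~\ref{sec:lifts} shows that many Pontryagin--Thom classes lift to the psc cobordism category. The device of forming loops from two disc bundles is Li's, and rests on the splittings of Ebert and Wiemeler \cite{EW24}. We apply it to $\CP^3$ and to spheres as well as to $\HP^2$, compute the span of the resulting classes, and pass from even to odd dimensions. Section~\ref{sec:proofs} deduces the two theorems.

\section{Smooth Cayley plane bundles}\label{sec:cayley}

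In this section $M=\OP^2$. Recall that $H^*(M;\Z)=\Z[u]/(u^3)$, with $p_2=6u$ and $p_4=39u^2$ \cite{BH58}.

\subsection{Characteristic numbers and the prime 7}

For a real vector bundle with Pontryagin roots $x_i$, let $\ph_r=2\sum x_i^{2r}/(2r)!$. Then $\ph(TM)=16-u-u^2/240$. The multiplicative classes of the Witten genus, the $\Ahat$-genus and the signature are
\[
\exp\sum_r G_{2r}\ph_r,\qquad \exp\sum_r\gamma_r\ph_r,\qquad \exp\sum_r\lambda_r\ph_r ,
\]
see \cite{Zag88}. Here $G_{2r}$ is the Eisenstein series with constant term $\gamma_r=-B_{2r}/4r$, and $\lambda_r=-4^r(4^r-2)\gamma_r$. We have $\gamma_1=-1/24$, $\gamma_5=-1/264$, and
\[
G_4=\frac{E_4}{240},\quad G_6=-\frac{E_6}{504},\quad G_8=\frac{E_4^2}{480},\quad
G_{12}=\frac{691E_4^3-432000\Delta}{65520}.
\]

Let $\pi:E\to X$ be either a smooth $M$-bundle with String total space over a closed connected $8$-manifold, or an $M$-block bundle over $S^8$. Since $p_2(M)=6u$, the monodromy acts trivially on $H^*(M)$. In particular $X$ is oriented; let $t\in H^8(X)$ be its generator. Put
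\[
a=-\langle p_2^3,[E]\rangle/648,\qquad u=p_2(E)/6+at .
\]
Then $u$ is the unique extension of the fibre class with $u^3=0$, and $H^*(E;\Z[1/6])$ is free over $H^*(X;\Z[1/6])$ on $1,u,u^2$. As $p_1(E)=0$, we can write
\begin{equation}\label{eq:ph}
\ph(TE)=24+(-u+at)+\beta u+\Bigl(-\frac{u^2}{240}+btu\Bigr)+\beta'u^2+ctu^2
\end{equation}
with $b,c\in\Q$ and $\beta,\beta'\in H^4(X;\Q)$. We abbreviate $\langle\beta^2,[X]\rangle$ to $\beta^2$. Exponentiating, and using $G_8=120G_4^2$ and $\lambda_2^2/2-\lambda_4/240=1$, we find
\begin{align}
\Wit(E)&=c\,G_{12}-b\,G_4G_8+\tfrac12\beta^2G_6^2,\label{eq:wit}\\
\sig(E)&=\lambda_2(a-\lambda_4b)+\lambda_6c+\tfrac12\lambda_3^2\beta^2.\label{eq:sig}
\end{align}
Define the integer $w=w(E)$ by $\Wit(E)=\Ahat(E)E_4^3+w\Delta$. Since $E_6^2=E_4^3-1728\Delta$, equation \eqref{eq:wit} gives $w=-600c/91-\beta^2/294$ and
\begin{equation}\label{eq:w}
432000\,\Ahat(E)+691\,w=-\tfrac{15}4\,b-\tfrac32\,\beta^2 .
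\end{equation}
Eliminating $c$ from \eqref{eq:sig} gives
\begin{equation}\label{eq:sigw}
\sig(E)=-\frac{14}{15}\Bigl(a+\frac{2032}{15}\,b\Bigr)+\frac{90526528}{3375}\,w+\frac{137504}{1125}\,\beta^2 .
\end{equation}

\begin{proposition}\label{prop:seven}
If $\pi$ is a smooth bundle, then $7$ divides $w(E)$.
\end{proposition}

\begin{proof}
The number $a$ is $7$-integral, and so is the class $\beta$, because $\ph_3=p_3/120$. By \eqref{eq:w}, $b$ is $7$-integral too. Thus \eqref{eq:sigw} reduces to
\begin{equation}\label{eq:mod7}
\sig(E)\equiv w+2\beta^2\pmod7 .
\end{equation}

Put $y=-p_1(X)$, so that $\pi^*y=p_1(T_\pi E)$ rationally. Every class in $H_4(X;\Z)$ is represented by a closed oriented $4$-manifold $Z\to X$. Let $E_Z$ be the total space of the pullback bundle. Its vertical tangent bundle has Pontryagin character $16+y-u+\beta u-u^2/240+\beta'u^2$. Since $\Ahat(M)=0$,
\[
\Ahat(E_Z)=\langle z,[Z]\rangle,\qquad
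z=\gamma_5\beta'-\gamma_2\gamma_3\beta=\frac{\beta}{120960}-\frac{\beta'}{264}.
\]
The $\Ahat$-genus of an oriented manifold lies in $\Z[1/2]$ \cite{BH58}, so $z$ is $7$-integral. The signature is multiplicative for trivial monodromy \cite{CHS57}, so $\sig(E_Z)=\sig(Z)$ for all $Z$. This says that
\[
0=\lambda_1y-\lambda_2\lambda_3\beta+\lambda_5\beta'=\tfrac13y+16\beta-2^{10}\cdot1022\,z .
\]
As $7\mid1022$, we get $y\equiv-48\beta\equiv\beta$ modulo $7$ and torsion. Multiplicativity now gives
\[
\sig(E)=\sig(X)=\tfrac1{45}\langle7p_2(X)-y^2,[X]\rangle\equiv2\beta^2\pmod7 .
\]
Comparison with \eqref{eq:mod7} finishes the proof.
\end{proof}

\subsection{Block bundles over the 8-sphere}

\begin{proposition}\label{prop:block}
There is an $M$-block bundle over $S^8$ whose total space has Witten genus $2^9\,3^3\cdot7\,\Delta$.
\end{proposition}

\begin{proof}
The Witten genus is a homomorphism on $\pi_8B\bDiff(M)$, and $\beta=0$ over $S^8$. Let $\widetilde{\mathcal S}(M)$ be the block structure space. Its base component is that of the homotopy fibre of $B\bDiff(M)\to B\hAut(M)$, and there is a surgery exact sequence
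\begin{equation}\label{eq:surgery}
\pi_8\widetilde{\mathcal S}(M)\to[S^8\wedge M_+,G/O]\to L_{24}(\Z)\to\pi_7\widetilde{\mathcal S}(M)\to[S^7\wedge M_+,G/O].
\end{equation}

\emph{Fibre homotopy trivial bundles.}
A normal invariant changes the Pontryagin character of $S^8\times M$ by a class $t(a+bu+cu^2)$. Its surgery obstruction is, up to sign, one eighth of the right side of \eqref{eq:sig}. The image of $\pi_n(G/O)\to\pi_nBO$ has index $240$, $480$, $65520$ for $n=8,16,24$. The space $S^8\wedge M_+$ maps to $S^8$ and to $S^{24}$ by the evident collapses. Since $\pi_{23}(S^{16})=\Z/240$, it also maps to $S^{16}$ with degree $240$ on the $16$-cell. Pulling back along these maps gives normal invariants $\nu_a,\nu_b,\nu_c$ with
\[
(a,b,c)=(240,0,0),\quad(0,115200,0),\quad(0,0,65520).
\]
The surgery obstruction of $\nu_a$ is $\pm28$, and \eqref{eq:wit} does not involve $a$. So for every normal invariant $\nu$, some $28\nu+m\nu_a$ is realized by a block bundle, whose Witten genus is $28$ times the value of \eqref{eq:wit} on $\nu$. These values are $-E_4^3$ for $\nu_b$ and $691E_4^3-432000\Delta$ for $\nu_c$. Hence there are block bundles with Witten genera
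\begin{equation}\label{eq:two}
28\,E_4^3\qquad\text{and}\qquad28\cdot432000\,\Delta=2^9\,3^3\,5^3\cdot7\,\Delta .
\end{equation}

\emph{The prime $5$.}
The Adams--Hilton model \cite{AH56} of $M$ is the tensor algebra on $v_7,v_{15}$ with $dv_{15}=\pm v_7^2$. Thus $\Omega M$ has $22$-skeleton $S^7\cup e^{22}$, and $H_{22}(\Omega M)$ is generated by $v_7v_{15}\pm v_{15}v_7$. The finite group $\pi_{21}(S^7)$ has no $5$-torsion \cite{Tod62}. So there is $\gamma\in\pi_{23}(M)$ whose adjoint has Hurewicz image $h$ times the generator, with $5\nmid h$. The quadratic part of the Adams--Hilton differential is dual to the cup product, so $u^3=\pm h$ in $M\cup_\gamma e^{24}$.

Pinching off the top cell gives a map
\[
S^7\times M\longrightarrow(S^7\times M)\vee S^{23}\xrightarrow{\ \mathrm{pr}\vee\gamma\ }M,
\]
hence an element of $\pi_8B\hAut(M)$ which depends additively on $\gamma$. The groups $\pi_n(G/O)$ for $n=7,15,23$ are finite without $5$-torsion, and the cokernel of the surgery obstruction is killed by $28$. By \eqref{eq:surgery}, $\pi_7\widetilde{\mathcal S}(M)$ is finite of order prime to $5$. After multiplying $\gamma$ by this order, our element lifts to a block bundle $E_\gamma$.

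Up to homotopy, $E_\gamma$ is obtained from $S^8\times M$ by adding $\gamma$ to the top attaching map. Let $u_0\in H^8(E_\gamma)$ be the class which on the $16$-skeleton is pulled back from $M$. Then $u_0^3=\pm h\,tu_0^2$. Absorbing the sign in $h$, the normalized class is $u=u_0-ht/3$.

For any block bundle, the mod $5$ identity $P^1(\sum x_i^4)=4\sum x_i^8$ and \eqref{eq:ph} show that $5b$ is $5$-integral and that
\[
P^1u=3u^2+(5b)\,tu .
\]
Applied to the product, this gives $P^1u_0=3u_0^2$ on the common $16$-skeleton. So in $E_\gamma$ we have $P^1u=3u_0^2=3u^2+2h\,tu$, and $5b\equiv2h\not\equiv0\pmod5$. By \eqref{eq:w}, $w(E_\gamma)$ is prime to $5$.

Subtracting a multiple of the first bundle in \eqref{eq:two} from $28E_\gamma$ gives Witten genus $28\,w(E_\gamma)\Delta$. The greatest common divisor of $28\,w(E_\gamma)$ and $2^9\,3^3\,5^3\cdot7$ divides $2^9\,3^3\cdot7$, which proves the proposition.
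\end{proof}

\subsection{From block bundles to smooth bundles}

Put $\Lambda=\Z[1/6]$ and $F=\bDiff_\partial(D^{16})/\Diff_\partial(D^{16})$. The space $F$ is simply connected by Cerf's theorem. For a compact $7$-connected $16$-manifold $V$, Morlet's lemma of disjunction \cite[Corollary~3.2]{BLR75} implies that
\begin{equation}\label{eq:morlet}
F\longrightarrow\bDiff_\partial(V)/\Diff_\partial(V)\quad\text{is $10$-connected.}
\end{equation}
So the obstruction to unblocking over $S^8$ lies in $\pi_7F$. This group is torsion by \cite[Theorem~4.1]{RW17}, and we need more.

\begin{proposition}\label{prop:unblock}
We have $\pi_7F\otimes\Lambda=0$.
\end{proposition}

The idea of studying $F$ through manifolds of large genus comes from Randal-Williams \cite{RW17}, following Berglund and Madsen \cite{BM20}. Krannich \cite{Kra22} used a version of it for concordances at large primes. We use stable framings to reach the primes $5$ and $7$.

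For a connected space $Y$ with $H_1(Y;\Lambda)=0$, let $Y\to Y_\Lambda$ be the $\Lambda$-homology localization. Its target is simply connected and $\Lambda$-local.

\begin{lemma}\label{lem:local}
Let $F'\to Y\to Z$ be a fibration of connected spaces with $H_1(Y;\Lambda)=0$. Suppose that $\pi_1F'$ is a finite $2$-group, and that $\pi_1Y$ acts trivially on $\pi_jF'\otimes\Lambda$ for $2\le j\le8$. Then in these degrees the homotopy fibre of $Y_\Lambda\to Z_\Lambda$ has homotopy groups $\pi_jF'\otimes\Lambda$.
\end{lemma}

\begin{proof}
Take the Moore--Postnikov stages $Y_8\to\dots\to Y_1\to Z$. The last map is a $\Lambda$-homology equivalence. After fibrewise localization, $Y_j\to Y_{j-1}$ is principal with fibre $K(\pi_jF'\otimes\Lambda,j)$. Its $k$-invariant extends over $(Y_{j-1})_\Lambda$. By the Serre spectral sequence, the resulting principal fibration has total space $(Y_j)_\Lambda$. Finally $Y\to Y_8$ is $9$-connected, hence so is its localization.
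\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unblock}]
Fix a large $g$, and let $W=\#^g(S^8\times S^8)\setminus\operatorname{int}D^{16}$. Put $H=H_8(W)$ and $\Gamma=O_{g,g}(\Z)$. Let $X$ and $\widetilde X$ classify stably framed smooth bundles and stably framed block bundles with fibre $W$ and trivialized boundary \cite[Section~1]{Kra22}. In both cases we take the component of the standard framing. Write $Q=\Omega^\infty\Sigma^\infty$.

\emph{Step 1: the smooth moduli space.}
Let $\theta:O/O(16)\to BO(16)$ be the structure of a stable framing. By \cite[Corollary~1.8]{GRW17}, the map $X\to\Omega_0^\infty MT\theta$ is a homology equivalence in a large range. Away from $2$, the inclusion $S^{16}\to O/O(16)$ is $34$-connected, and the Euler class is nonzero on $S^{16}$, where it equals $2$. So the framed bordism class and the Euler characteristic give a map $MT\theta\to S^{-16}\vee S^0$ which is a $\Lambda$-equivalence in the degrees we need. Therefore $H_1(X;\Lambda)=0$ and
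\[
\pi_7X_\Lambda=(\pi_{23}^s\oplus\pi_7^s)\otimes\Lambda,\qquad
\pi_8X_\Lambda=(\pi_{24}^s\oplus\pi_8^s)\otimes\Lambda=0 .
\]
The framed bordism class and the local system $H$ are also defined for block bundles. They give a map $\widetilde X\to\Omega^{16}QS^0\times BGL(\Z)^+$. By \cite{DWW03}, on $X$ the second component is, up to translation, the Becker--Gottlieb transfer followed by the unit $QS^0\to K(\Z)$. The unit is injective on $\pi_7$ \cite{Qui76}. Hence $\pi_7X_\Lambda\to\pi_7\widetilde X_\Lambda$ is injective.

The fibre of $X\to\widetilde X$ is $\bDiff_\partial(W)/\Diff_\partial(W)$. By \eqref{eq:morlet}, its homotopy classes in degrees at most $8$ are supported in a disc inside a boundary collar. So $\pi_1X$ acts trivially on them. The exact sequence provided by Lemma~\ref{lem:local} now gives
\begin{equation}\label{eq:iso}
\pi_8\widetilde X_\Lambda\cong\pi_7F\otimes\Lambda .
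\end{equation}
As the right side is torsion, it suffices to show that the left side is torsion-free.

\emph{Step 2: surgery.}
Let $\mathcal N$ be the space of null-homotopies of the stable map $S^{15}\to\Sigma^\infty W_+$ given by the framed fundamental class of $\partial W$. Atiyah duality identifies $\mathcal N$ with $\Map_\partial(W,SG)$. Collapse maps define
\[
\widetilde X\longrightarrow\mathcal N\hq\hAut_\partial(W),
\]
and we let $\mathcal Z$ be the component which is hit. On fibres over $B\hAut_\partial(W)$, this map is the pullback along $SG\to G/O$ of the normal invariant map $\widetilde{\mathcal S}_\partial(W)\to\Map_\partial(W,G/O)$. By the surgery fibration \cite{Quinn70}, its homotopy fibre has $j$th homotopy group $L_{17+j}(\Z)$. These classes are again supported in a disc, so $\pi_1\widetilde X$ acts trivially. Since $L_{17}=L_{25}=0$ and $L_{18}=\Z/2$, Lemma~\ref{lem:local} gives an injection $\pi_8\widetilde X_\Lambda\to\pi_8\mathcal Z_\Lambda$.

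Choose a base point in $\partial W$, and let $\Phi$ be the homotopy fibre of $W\to QW$. The space $B\hAut_\partial(W)$ is the component of $\Omega^{15}W\hq\hAut_*(W)$ containing the boundary inclusion $\omega=\sum[a_i,b_i]$, where $a_i,b_i$ is a hyperbolic basis. Splitting off the base point from $\Sigma^\infty W_+$, we obtain
\[
\mathcal Z\simeq\Omega_0^{16}QS^0\times\mathcal B,
\]
where $\mathcal B$ is a component of $\Omega^{15}\Phi\hq\hAut_*(W)$. The first factor contributes $\pi_{24}^s\otimes\Lambda=0$ to $\pi_8\mathcal Z_\Lambda$.

\emph{Step 3: the space $\mathcal B$.}
We use the Hilton--Milnor theorem for $W\simeq\bigvee S^8$, and the homotopy groups of spheres \cite{Tod62}. The map $\pi_{16}W\to\pi_{16}^sW$ is onto, so $\pi_{15}\Phi$ is the group of Whitehead products in $\pi_{15}W$. This group is detected by cup products. Hence the image of $\pi_1\mathcal B$ in $GL(H)$ is $\Gamma$, and the kernel is a quotient of the finite $2$-group $\pi_{16}\Phi$.

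Now tensor all homotopy groups with $\Lambda$. Stabilization $\pi_iW\to\pi_i^sW$ is onto for $i\le24$, so $\pi_i\Phi$ is its kernel for $i\le23$. This kernel vanishes for $16\le i\le23$, except when $i=22$. There it is spanned by the triple Whitehead products and by the classes $[x,y]\circ\alpha_1$ with $x,y\in H$, where $\alpha_1$ has order $5$ in the $7$-stem. The latter classes form a copy of $\Sym^2H\otimes\Z/5$. Next,
\[
\pi_j\hAut_*(W)=\operatorname{Hom}(H,\pi_{8+j}W)
\]
vanishes for $1\le j\le6$, and $\pi_{15}W=(\Sym^2H\otimes\Lambda)\oplus(H\otimes\Z/5)$. Thus $\pi_j\mathcal B=0$ for $2\le j\le6$, and there is an exact sequence
\[
0\to\pi_8\mathcal B\to\operatorname{Hom}(H,\pi_{15}W)\xrightarrow{\ \partial\ }\pi_{22}\Phi\to\pi_7\mathcal B\to0 .
\]
The map $\partial$ is induced by precomposition with $\omega$. It sends $f$ to $\pm\sum([f(a_i),b_i]+[f(b_i),a_i])$, compare \cite{BM20}. So if we identify $H$ with its dual, $\partial$ is the Whitehead product on $H\otimes\pi_{15}W$, up to sign. It is onto because $[x,y\circ\alpha_1]=\pm[x,y]\circ\alpha_1$. Hence $\pi_7\mathcal B=0$.

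The kernel $\pi_8\mathcal B$ is the sum of two modules. One lies in $H\otimes\Sym^2H\otimes\Lambda$, on which $-1\in\Gamma$ acts as $-1$. The other is $\bigwedge^2H\otimes\Z/5$. Each of its basis vectors is negated by an element of $\Gamma$: use $-1$ on one hyperbolic plane, or interchange $a_i$ and $b_i$. So the $\Gamma$-coinvariants of $\pi_8\mathcal B$ vanish.

The Serre spectral sequence now shows that $H_i(B\Gamma,\mathcal B;\Lambda)=0$ for $i\le9$. By homological stability \cite{Cha87},
\[
\pi_8\mathcal B_\Lambda\cong\pi_8(B\Gamma)_\Lambda\cong GW_8(\Z)\otimes\Lambda .
\]
Away from $2$, Karoubi's splitting expresses $GW_8(\Z)$ as the sum of the Witt group $\Z$ and a summand of $K_8(\Z)$ \cite[Introduction]{CDH20}. Since $K_8(\Z)=0$ \cite{DEKM19}, we get $\pi_8\mathcal Z_\Lambda\cong\Lambda$. So $\pi_8\widetilde X_\Lambda$ is torsion-free, and \eqref{eq:iso} finishes the proof.
\end{proof}

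\section{From Pontryagin--Thom classes to psc lifts}\label{sec:lifts}

\subsection{Cobordism categories}

Let $d\ge6$ and write $MT(d)=MT\Spin(d)$. Let $\cC_d$ be the category of $d$-dimensional Spin cobordisms that are $2$-connected relative to their outgoing boundary. Let $\cP_d$ be the corresponding category with psc metrics on objects and right stable psc metrics on morphisms. These are $\cC^2_{\Spin(d)}$ and $\cP^{2,\mathrm{rst}}_{\Spin(d)}$ in \cite{ERW22}.

We have $B\cC_d\simeq\Omega^{\infty-1}MT(d)$. The component of $\varnothing$ in $B\cP_d$ is an infinite loop space, and its map to $\Omega^{\infty-1}MT(d)$ is an infinite loop map; see \cite{GMTW09}, \cite[Section~6]{ERW22} and \cite{Ngu17}. Define
\[
I_{d,k}=\operatorname{im}\bigl(\pi_{k+1}(B\cP_d,\varnothing)\longrightarrow\pi_kMT(d)\bigr).
\]

\begin{proposition}[Ebert--Randal-Williams]\label{prop:erw}
Let $M$ be a closed simply connected Spin $d$-manifold and $K$ a connected finite complex. Suppose that the Pontryagin--Thom map $K\to\Omega_0^\infty MT(d)$ of a family $K\to B\Diff(M,D)$, translated to the base component, is homotopic to a composite
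\[
K\longrightarrow S^k\xrightarrow{\ z\ }\Omega^\infty_0MT(d)\qquad\text{with }z\in I_{d,k}.
\]
Then every psc metric on one fibre extends to a continuous fibrewise psc metric.
\end{proposition}

\begin{proof}
Let $W=M\setminus\operatorname{int}D$. Gluing in a torpedo metric is an equivariant weak equivalence from the space of psc metrics on $W$ with round boundary to $\cR^+(M)$ \cite{Che04}. By the homotopy cartesian square \cite[(7.2.1)]{ERW22}, the bundle of these spaces over $B\Diff_\partial(W)$ is pulled back from a fibration over the homotopy fibre $\mathcal F$ of $B\cP_d\to B\cC_d$. The map to $\mathcal F$ is the Pontryagin--Thom map followed by the connecting map $\Omega B\cC_d\to\mathcal F$; see also \cite[Section~4.3]{Li26}. The connecting map annihilates $I_{d,k}$. So the bundle over $K$ is weakly fibre homotopy trivial.
\end{proof}

A bundle $E\to K$ of closed Spin $d$-manifolds over a closed stably framed $k$-manifold has a class in $\pi_kMT(d)$. It is obtained by evaluating the Pontryagin--Thom map on the stable fundamental class of $K$. Its image under the stabilization $\pi_kMT(d)\to\Omega^{\Spin}_{d+k}$ is the total space. We let $N_{d,k}$ be the kernel of this stabilization, and write $\Ahat(z)$ for the $\Ahat$-genus of the image of $z$.

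We shall use the cofibre sequence \cite[Proposition~3.1]{GMTW09}
\begin{equation}\label{eq:cofibre}
\Sigma^\infty B\Spin(m+1)_+\longrightarrow MT(m)\xrightarrow{\ \tau\ }\Sigma MT(m+1),
\end{equation}
whose first map is the class of the universal linear $S^m$-bundle. Let $m$ be even. Following the first map by $MT(m)\to\Sigma^\infty B\Spin(m+1)_+$ gives multiplication by $\chi(S^m)=2$ on homology. Thus \eqref{eq:cofibre} splits away from $2$. Moreover $B\Spin(m+1)\to B\Spin$ is an isomorphism on $\Z[1/2]$-homology in degrees at most $2m+3$. So for every connected space $Y$, the map
\begin{equation}\label{eq:stable}
\pi_{k-1}(MT(m+1)\wedge Y_+)\half\longrightarrow\Omega^{\Spin}_{m+k}(Y)\half
\end{equation}
is bijective for $k\le m+2$ and surjective for $k\le m+3$. Rationally it is injective for all $k$.

\subsection{Geometric transfers}

In this subsection $d$ is even and $k\ge1$. Let $H$ be a compact connected Lie group acting on a closed Spin manifold $F$, compatibly with the Spin structure. Suppose that $m=d-\dim F$ is even and nonnegative. Taking associated $F$-bundles defines a transfer
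\[
\mu_F:\pi_k(MT(m)\wedge BH_+)\longrightarrow\pi_kMT(d),
\]
where for $m=0$ we take $MT(0)$ to be the sphere spectrum.

Every class in the source is represented by a bundle $X\to K$ of closed Spin $m$-manifolds, with $K$ closed and stably framed, together with a principal $H$-bundle $P\to X$. For $m=0$ this is the Pontryagin--Thom theorem. For $m\ge2$, apply \cite[Theorem~1.5]{GRW17} to the tangential structure $B\Spin(m)\times BH$. It gives an acyclic map from a telescope of moduli spaces to $\Omega^\infty(MT(m)\wedge BH_+)$. Such a map is an isomorphism on framed bordism. Every homotopy class of the spectrum comes from a reduced framed bordism class of its infinite loop space, and a compact representative lies in a finite stage of the telescope.

Call $F$ \emph{split} if $F=D(V_0)\cup D(V_1)$ equivariantly, where:
\begin{itemize}
\item $V_0,V_1$ are Euclidean $H$-vector bundles of rank at least $3$ over closed manifolds;
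\item for some invariant base metrics and connections, the connection metrics on $S(V_0)=S(V_1)$ with unit round fibres agree, and have positive scalar curvature.
\end{itemize}
We need three examples; compare \cite[Theorem~3.1]{EW24}.
\begin{enumerate}
\item[(a)] $F=\HP^2$ and $H=\Sp(2)\times\Sp(1)$. The pieces are neighbourhoods of $\HP^1$ and of a point, and the boundary is the round $S^7$.
\item[(b)] $F=\CP^3$ and $H$ is the maximal torus of $SU(4)$. The pieces are neighbourhoods of two disjoint lines. The boundary is $S^3\times_{S^1}S^3$, and both Hopf connection metrics are the circle bundle metric over $S^2(\frac12)\times S^2(\frac12)$ with fibres of length $2\pi$. Its scalar curvature is $12$.
\item[(c)] $F=S^d=(S^{d-4}\times D^4)\cup(D^{d-3}\times S^3)$ and $H=\Spin(d-3)\times T^2$, where $T^2$ is the maximal torus of $\Spin(4)$.
\end{enumerate}

The next lemma is the construction of \cite[Section~3.4]{Li26}, evaluated on framed bordism classes.

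\begin{lemma}\label{lem:loop}
If $F$ is split and $F'$ is the double of $D(V_1)$, then $\mu_F-\mu_{F'}$ takes values in $I_{d,k}$.
\end{lemma}

\begin{proof}
Give each $D(V_i)$ the connection metric with torpedo fibres of radius $1$. By O'Neill's formula, its scalar curvature is at least the minimum on the boundary. Represent a class by $P\to X\to K$, and choose a fibrewise metric on $X$ and a connection on $P$. After the metrics on $D(V_i)$ are shrunk by a small common factor, the bundles $Q_i=P\times_HD(V_i)\to K$ carry fibrewise psc connection metrics with the same boundary values.

Each fibre of $Q_i$ is a disc bundle of rank at least $3$ over a closed manifold, with a connection torpedo metric \cite[Lemma~3.7]{EW24}. Such a metric is right stable by a theorem of Korda\ss{} \cite[Theorem~3.15]{EW24}. So $Q_0,Q_1$ are families of morphisms in $\cP_d$ from $\varnothing$ to a common object. They define a map $K\to\Omega B\cP_d$.

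In the full Spin cobordism category, compose both families with the reversed cobordism $Q_1^{\mathrm{op}}$. This identifies the image of our loops with the difference of the Pontryagin--Thom maps of $P\times_HF$ and $P\times_HF'$. Since $\Omega B\cP_d\to\Omega^\infty MT(d)$ is an infinite loop map, we may evaluate on the stable fundamental class of $K$ to obtain the claim.
\end{proof}

\begin{lemma}\label{lem:kernel}
For every split $F$, both $N_{d,k}$ and the image of $\mu_F$ lie in $I_{d,k}$ after tensoring with $\Q$. If $k\le d-3$, it suffices to invert $2$.
\end{lemma}

\begin{proof}
In example (c), $F'=S^{d-3}\times S^3$ bounds $D^{d-2}\times S^3$. Let $\zeta$ be the Hopf vector field on $S^3$. The invariant vector field $\rho\,\partial_\rho+(1-\rho^2)\zeta$, where $\rho$ is the radius, is nowhere zero and is the outward normal on the boundary. It makes every associated $(D^{d-2}\times S^3)$-bundle a null-bordism in $MT(d)$. Thus $\mu_{F'}=0$, and $I_{d,k}$ contains the classes of all linear $S^d$-bundles with structure group $H$.

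The map $BH\to B\Spin(d+1)$ is onto on rational stable homotopy, since $H$ has full rank. It is onto on $\pi_k^s$ for $k\le d-3$, since $B\Spin(d-3)\to B\Spin(d+1)$ is $(d-3)$-connected. The claim for $N_{d,k}$ follows from \eqref{eq:cofibre} and the injectivity of \eqref{eq:stable}.

For any split $F$, the manifold $P\times_HF'$ is a linear sphere bundle and bounds its disc bundle. So $\mu_{F'}$ takes values in $N_{d,k}$, and Lemma~\ref{lem:loop} gives the claim for $\mu_F$.
\end{proof}

\begin{proposition}\label{prop:odd}
Let $d\ge8$ be even and $1\le k\le d-5$. If $z\in\pi_kMT(d)\half$ has $\Ahat(z)=0$, then $z\in I_{d,k}\half$.
\end{proposition}

\begin{proof}
The kernel of the Dirac index in Spin bordism consists of $\HP^2$-bundles \cite{KS93}, whose structure group can be taken to be $(\Sp(2)\times\Sp(1))/\{\pm1\}$ \cite{EW24}. Away from $2$ we may replace this group by $H=\Sp(2)\times\Sp(1)$. So the bordism class of $z$ is the transfer of an element of $\Omega^{\Spin}_{m+k}(BH)\half$, where $m=d-8$. As $k\le m+3$, this element lifts by \eqref{eq:cofibre} and \eqref{eq:stable} to a class $y\in\pi_k(MT(m)\wedge BH_+)\half$. Then $z-\mu_{\HP^2}(y)\in N_{d,k}\half$, and Lemma~\ref{lem:kernel} applies to both terms.
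\end{proof}

\subsection{Characteristic numbers of the transfers}

We now work rationally, in order to go beyond the stable range. Let $R=\Q[b_0,b_1,\dots]$ and $\mathbf b(x)=\sum b_ix^{2i}$. Let $R_{n,j}$ be spanned by the monomials $b_{i_1}\cdots b_{i_n}$ with $i_1+\dots+i_n=j$. For $d=2n$ and $d+k=4j$, evaluation of the class $\mathbf b(x_1)\cdots\mathbf b(x_n)$ gives an isomorphism
\begin{equation}\label{eq:R}
(\pi_kMT(d)/N_{d,k})\otimes\Q\cong R_{n,j}.
\end{equation}
Indeed, the coefficients of this class form a basis of the Pontryagin polynomials in rank $2n$.

By the localization formula, its equivariant integral over $\CP^3$ is
\[
C(t)=\sum_{i=1}^4\ \prod_{l\ne i}\frac{\mathbf b(t_l-t_i)}{t_l-t_i}\in R[[t_1,\dots,t_4]].
\]
This series is translation invariant, so the condition $\sum t_i=0$ plays no role. Let $\mathfrak a\subset R$ be the ideal generated by its coefficients. The ordinary integral over $\HP^2$ is
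\[
\epsilon=b_0^2(7b_1^2-10b_0b_2)\in R_{4,2}.
\]
The rational source of a transfer is a homology group of $B\Spin(m)\times BH$, and our characteristic class is multiplicative. Hence, under \eqref{eq:R}, the image of $\mu_{\CP^3}$ is $\mathfrak a_{n,j}$, and the image of $\mu_{\HP^2}$ contains $\epsilon R_{n-4,j-2}$.

Put $A=R/(\mathfrak a,\epsilon)$. The $\Ahat$-genus is a ring homomorphism $A\to\Q$. It sends $b_i$ to a coefficient of $(x/2)/\sinh(x/2)$, so it is nonzero on every monomial.

\begin{proposition}\label{prop:algebra}
If $n\ge6$ and $0\le j\le2n-3$, then $\dim A_{n,j}=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: $R_{3,j}=b_0R_{2,j}+\mathfrak a_{3,j}$ for $j\le9$.}
Suppose that a functional $\ell$ on $R_{3,j}$ annihilates the right side. Then
\[
\phi(x,y,z)=\ell\bigl(\mathbf b(x)\mathbf b(y)\mathbf b(z)\bigr)/xyz
\]
is a symmetric polynomial of degree $2j-3\le15$, odd in each variable, and
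\begin{equation}\label{eq:phi}
\sum_{i=1}^4\phi\bigl((t_l-t_i)_{l\ne i}\bigr)=0 .
\end{equation}
Taking $t=(0,x,y,y)$ gives $\phi(x,y,y)=\phi(x,y-x,y-x)$. A periodic polynomial is constant, so $\phi(x,y,y)=\phi(x,0,0)=0$. By symmetry and parity, $\phi$ is divisible by
\[
\phi_0=xyz\,(x^2-y^2)^2(x^2-z^2)^2(y^2-z^2)^2,
\]
which has degree $15$. But $\phi_0$ does not satisfy \eqref{eq:phi}: at $t=(0,1,2,4)$ the sum is $8\cdot540^2-24\cdot420^2\ne0$. Thus $\phi=0$ and $\ell=0$.

\emph{Step 2: degrees $j\le9$.}
Let $\varphi:R\to\Q[\delta,\varepsilon]$ be the universal elliptic genus, where $\delta,\varepsilon$ have degrees $1,2$. It sends $b_0,b_1,\epsilon$ to $1,\delta/3,\varepsilon$. It vanishes on $\mathfrak a$, because elliptic genera vanish on projective bundles of even rank complex vector bundles \cite{Och87}. For $n\ge2$ consider
\[
R_{2,j}\xrightarrow{\ b_0^{n-2}\ }(R/\mathfrak a)_{n,j}\xrightarrow{\ \varphi\ }\Q[\delta,\varepsilon]_j .
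\]
The first map is onto by Step~1. The second is onto for large $n$. The composite does not depend on $n$, and its source and target both have dimension $\lfloor j/2\rfloor+1$. So the composite is bijective, and
\begin{equation}\label{eq:elliptic}
(R/\mathfrak a)_{n,j}\cong\Q[\delta,\varepsilon]_j\qquad(n\ge2,\ j\le9).
\end{equation}
For $n\ge6$, this identifies the image of $\epsilon R_{n-4,j-2}$ with $\varepsilon\,\Q[\delta,\varepsilon]_{j-2}$. Hence $\dim A_{n,j}=1$ for $n\ge6$ and $j\le9$.

\emph{Step 3: induction on $n$.}
Let $n\ge7$ and $10\le j\le2n-3$. For $2\le l\le j$, the space $U_l=b_lA_{n-1,j-l}$ is a line by induction. If $l\le j-2$, the nonzero monomial $b_0^{n-3}b_2b_lb_{j-l-2}$ lies in both $U_2$ and $U_l$. So $U_2$ contains every monomial with a factor $b_l$ such that $2\le l\le j-2$. The only other monomials are
\[
b_0^{n-j}b_1^j\quad(\text{if }j\le n),\qquad b_0^{n-2}b_1b_{j-1},\qquad b_0^{n-1}b_j .
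\]
The first lies in $U_2$, since by Step~1 the class $b_1^3$ is a combination of $b_0b_1b_2$ and $b_0^2b_3$.

For the other two, the coefficient of $b_0^2b_l$ in $C(t)$ is
\[
\sum_{i=1}^4\frac{\sum_{s\ne i}(t_s-t_i)^{2l}}{\prod_{s\ne i}(t_s-t_i)}.
\]
As a polynomial in $t_4$, this has coefficient $\binom{2l-1}2-3=(2l+1)(l-2)$ at $t_4^{2l-3}$. So for $l\ge3$, the class $b_0^2b_l$ is a combination of cubic monomials in $b_0,\dots,b_{l-1}$. Applying this first with $l=j-1$ and then with $l=j$ puts the remaining monomials in $U_2$.
\end{proof}

Together with Lemma~\ref{lem:kernel}, this gives the following.

\begin{corollary}\label{cor:rational}
Let $d=2n\ge12$ and $k\ge1$, with $d+k=4j$ and $j\le2n-3$. If $z\in\pi_kMT(d)\otimes\Q$ has $\Ahat(z)=0$, then $z\in I_{d,k}\otimes\Q$.
\end{corollary}

\subsection{Odd-dimensional fibres}

\begin{lemma}\label{lem:shift}
Let $d\ge7$ be odd and $k\ge1$. Then $\tau:\pi_{k+1}MT(d-1)\to\pi_kMT(d)$ carries $I_{d-1,k+1}$ into $I_{d,k}$.
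\end{lemma}

\begin{proof}
Let $z\in I_{d-1,k+1}$. By surgery on $S^{d-1}$, choose a null-bordant closed Spin manifold whose map to $B\Spin(d-1)$ is $\frac{d-1}2$-connected. Remove a disc and stabilize by connected sums with $S^{(d-1)/2}\times S^{(d-1)/2}$. By \cite[Theorem~1.5]{GRW17}, the telescope of moduli spaces maps acyclically to $\Omega_0^\infty MT(d-1)$. Its homotopy pullback along $z$ is a homology $(k+1)$-sphere. Represent the generator of its reduced framed bordism group in degree $k+1$ by a connected manifold $K$.

By compactness, we obtain a family $K\to B\Diff(M,D)$, where $M$ is a simply connected null-bordant Spin $(d-1)$-manifold. Its class is $z$, and its Pontryagin--Thom map factors through $z$.

Choose a $2$-connected Spin null-bordism of $M$. It carries a right stable psc metric with some boundary value $g$ \cite[Theorems D and E]{ERW19}. Thus $(M,g)$ is an object in the component of $\varnothing$ in $B\cP_d$. By Proposition~\ref{prop:erw} in dimension $d-1$, the metric $g$ extends to the family. We now have a family of objects of $\cP_d$, hence a map from $K$ to that component of $B\cP_d$. Its composite to $\Omega^{\infty-1}MT(d)$ is the Pontryagin--Thom map of the family followed by $\Omega^\infty\tau$. Evaluating on the stable fundamental class of $K$ shows that $\tau z\in I_{d,k}$.
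\end{proof}

\section{Fibrewise positive scalar curvature}\label{sec:proofs}

\subsection{Proof of Theorem A}

If (ii) holds, then $E_{r\xi}$ has a psc metric. So $r\Ahat(E_\xi)=0$ by the Lichnerowicz formula.

Assume (i), and let $z\in\pi_kMT(d)$ be the Pontryagin--Thom class of $\xi$. Its image in Spin bordism is $[E_\xi]$. It suffices to show that $rz\in I_{d,k}$. Indeed, Proposition~\ref{prop:erw} then gives a continuous fibrewise psc metric on $E_{r\xi}$ extending $g$. Positivity of scalar curvature is an open condition, so we can approximate this metric by a smooth one without changing it on the base fibre.

Put $n=\lfloor d/2\rfloor$. If $d$ is even, let $z'=z$. If $d$ is odd, use the splitting of \eqref{eq:cofibre} to choose $z'\in\pi_{k+1}MT(2n)\half$ with $\tau z'=z$. In both cases $z'$ has the Pontryagin numbers of $E_\xi$. By Lemma~\ref{lem:shift}, it is enough to show that a multiple of $z'$ lifts to $B\cP_{2n}$.

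Suppose that $k>2d$. Then all Pontryagin numbers of $E_\xi$ vanish, as observed by Wiemeler \cite{Wie16}. To see this, note that $H^i(E_\xi;\Q)=0$ for $d<i\le2d$. The rational Pontryagin classes of the vertical tangent bundle have degree at most $2d$, so the nonzero ones have degree at most $d$. Any top-degree monomial in the latter has a partial product with degree in $(d,2d]$, and therefore vanishes.

The Pontryagin numbers also vanish if $4\nmid d+k$. In either case $z'$ has torsion image in Spin bordism, and Lemma~\ref{lem:kernel} applies.

In the remaining case, $d+k=4j\le3d\le6n+3$. Since $n\ge6$, this forces $j\le2n-3$, and Corollary~\ref{cor:rational} applies.

Finally let $k\le d-7$. Then the degree of $z'$ is at most $2n-5$. By Proposition~\ref{prop:odd}, we can take $r$ to be a power of $2$. \qed

\begin{remark}\label{rem:low}
Let $6\le d\le11$. In the remaining case above we have $j\le8$. So \eqref{eq:elliptic} replaces Corollary~\ref{cor:rational}, and (ii) holds whenever the elliptic genus of $E_\xi$ vanishes.

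For $d=6,7$ this condition follows from (i). Indeed $\sig(E_\xi)=0$, and the signature and $\Ahat$-genus determine the elliptic genus in dimensions at most $12$. In dimensions $16$ and $20$ we have $H^8(E_\xi;\Q)=0$, and $p_r=0$ for $r\ge4$. The only possibly nonzero Pontryagin number is then $p_1p_3$, which is a nonzero multiple of the signature.
\end{remark}

\subsection{Proof of Theorem B}

Part (i) is Proposition~\ref{prop:seven}, applied to each component of the base.

For (ii), take the block bundle of Proposition~\ref{prop:block}. By \eqref{eq:morlet} and Proposition~\ref{prop:unblock}, its multiple by some power of $6$ lifts to $\pi_8B\Diff(\OP^2)$.

The obstruction to fixing a disc lies in $\pi_7$ of the oriented frame bundle of $\OP^2$. This group vanishes, as in \cite[Lemma~4.1]{Li26}: the equality $p_2=6u$ says that $\pi_8(\OP^2)\to\pi_7SO(16)$ is an isomorphism. We therefore obtain $\xi\in\pi_8B\Diff(\OP^2,D)$ whose Witten genus is $7\Delta$ times a product of powers of $2$ and $3$. In particular $\Ahat(E_\xi)=0$.

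Apply Theorem~\ref{thm:A} with $d=16$, $k=8\le d-7$, and $g$ the standard metric. For a suitable power $r$ of $2$, the bundle $E_+=E_{r\xi}$ has a smooth fibrewise psc metric extending $g$. It has the required Witten genus. \qed

\end{document}
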